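\documentclass[12pt]{article}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{A Short Proof That the Conley--Miller Bound Is Sharp for Two Ended Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Weilacher showed that for every $k \geq 3$ there is a $3(k-1)^2$-regular Borel graph with two ended components whose chromatic number is $k$ and whose Borel and Baire measurable chromatic numbers are $2k-1$. We give a short, self-contained proof. It places Weilacher's $k$ by $k$ grids over an irrational rotation of the circle and writes down an optimal Borel coloring using three arcs. It needs no structure theory of two ended graphs, no marker sets, and no uniformization theorem.
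\end{abstract}


\section{Introduction}\label{sec:intro}

We identify a \textit{graph} $G$ with its adjacency relation, which is symmetric and irreflexive. It is \textit{locally finite} when each vertex has finitely many neighbors, and \textit{$d$-regular} when each has exactly $d$. A connected locally finite graph \textit{has two ends} when the largest number of infinite components that can be left by deleting finitely many vertices is two.

A set of vertices is \textit{independent} when it contains no adjacent pair. An \textit{$n$-coloring} assigns one of $n$ colors to each vertex so that every color class is independent, and the \textit{chromatic number} $\chi(G)$ is the least $n$ for which this can be done. A \textit{Borel graph} is one whose vertex set is a Polish space and whose adjacency relation is Borel. Requiring the color classes to be Borel, or to have the Baire property, gives the \textit{Borel chromatic number} $\chi_B(G)$ and the \textit{Baire measurable chromatic number} $\chi_{BM}(G)$. Thus $\chi(G) \leq \chi_{BM}(G) \leq \chi_B(G)$. Background can be found in \cite{KM,P}.

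The first of these gaps is limited by a result of Conley and Miller \cite{CM} (Theorem B):

\begin{theorem}\label{th:cm}
Every locally finite Borel graph $G$ of finite chromatic number satisfies $\chi_{BM}(G) \leq 2\chi(G)-1$.
\end{theorem}

Weilacher \cite{W} obtained a Borel version under a geometric hypothesis:

\begin{theorem}\label{th:2ends}
If in addition each component of $G$ has two ends, then $\chi_B(G) \leq 2\chi(G)-1$.
\end{theorem}

Kechris and Marks had asked whether $\chi_{BM}(G)$ can exceed $\chi(G)+1$ in bounded degree. The main theorem of \cite{W} answers this by showing that neither bound above can be lowered. It is the result we reprove here:

\begin{theorem}\label{th:main}
For each $k \geq 3$, some $3(k-1)^2$-regular Borel graph $G_k$ has two ends in every component and satisfies
\[
\chi(G_k) = k, \qquad \chi_{BM}(G_k) = \chi_B(G_k) = 2k-1.
\]
\end{theorem}

In \cite{W}, the example is the shift graph of a semidirect product $\Gamma_k = (\Z/k\Z)^2 \rtimes \Z$. The longest part of that proof is the upper bound on $\chi_B$, which goes through Theorem \ref{th:2ends}. One adapts Miller's work on ends \cite{M09} to get a Borel family of finite separating sets, proves that they cut the graph into finite pieces, and applies the Lusin--Novikov theorem twice. The later treatment by asymptotic separation index (\cite{CJMST}, see also Section 3.2 of \cite{QW}) likewise needs a Borel decomposition into finite pieces and a Borel choice of colorings on them. The lower bound in \cite{W} analyzes colorings of the Cayley graph of a second group, moves the result to $\Gamma_k$ by a graph isomorphism, and pulls it back to the shift graph of $\Z$, where a theorem of \cite{KST} applies.

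Our proof uses none of these results. We put a $k$ by $k$ grid over each vertex of the irrational rotation graph $L$, and convert colorings one grid at a time:
\begin{itemize}
    \item A $2$-coloring of $L$ gives a $k$-coloring of $G_k$.
    \item A $3$-coloring of $L$ gives a $(2k-1)$-coloring of $G_k$.
    \item A $(2k-2)$-coloring of $G_k$ gives a $2$-coloring of $L$.
\end{itemize}
Theorem \ref{th:main} then comes down to the classical fact that $\chi(L) = 2$ while $\chi_{BM}(L) = \chi_B(L) = 3$.

The second conversion is, as far as we know, new. It accepts any $3$-coloring of $L$, so nothing has to be cut into finite pieces, and a three-line table takes the place of Theorem \ref{th:2ends}. The idea of saving a color by letting two palettes overlap is already present in the upper bounds of Schmerl \cite{S} and of Conley and Miller. The grids and the way they are joined are Weilacher's: each component of our graph is a copy of the Cayley graph of $\Gamma_k$. The two counts in Lemma \ref{lem:lower} are also taken from \cite{W} (Lemmas 3 and 4 of the arXiv version), though here they are applied directly to $G_k$. As noted in \cite{QW}, the same row and column argument was used earlier by Schmerl \cite{S} for computable colorings. It also appears in \cite{CMNYY}. Theorem \ref{th:2ends} and the results of \cite{W} comparing marked groups are separate statements, which we do not reprove.

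In Section \ref{sec:rotation} we prove what we need about $L$. In Section \ref{sec:main} we build $G_k$ and prove Theorem \ref{th:main}. Section \ref{sec:measure} gives the corresponding statement for measure.


\section{The Irrational Rotation Graph}\label{sec:rotation}

The material in this section is standard (see the introduction of \cite{P}).

Let $\T = \R/\Z$ and $\alpha = \sqrt{2}-1$, and let $L$ be the graph on $\T$ in which the neighbors of $x$ are $x \pm \alpha$. Since $\alpha$ is irrational, each component of $L$ is a bi-infinite path, so $L$ has a $2$-coloring. Since $1/3 < \alpha < 2/3$, the arcs
\[
X_0 = [0,1/3), \qquad X_1 = [1/3,2/3), \qquad X_2 = [2/3,1)
\]
partition $\T$ into three $L$-independent Borel sets.

\begin{lemma}\label{lem:rotation}
$\T$ is not the union of two $L$-independent sets with the Baire property.
\end{lemma}

\begin{proof}
Suppose $A$ and $B$ are such sets. Then $A + \alpha \subset B$ and $B + \alpha \subset A$, so $A + 2\alpha \subset A$. Hence for every odd $n > 0$, the set $A + n\alpha$ lies in $A+\alpha$ and so misses $A$.

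By the Baire category theorem and symmetry, we may assume $A$ is comeager in a nonempty open set $J$. Since $2\alpha$ is irrational, the positive odd multiples of $\alpha$ are dense in $\T$, so $J \cap (J+n\alpha) \neq \emptyset$ for some odd $n > 0$. Both $A$ and $A + n\alpha$ are comeager in this open set, so they meet, a contradiction.
\end{proof}


\section{The Construction}\label{sec:main}

Let $k \geq 3$ and $[k] = \{0,\ldots,k-1\}$. The vertex set of $G_k$ is the compact space $\T \times [k]^2$. We call $\{x\} \times [k]^2$ the \textit{grid over $x$}, and say that $(x,i,j)$ lies in its \textit{row} $i$ and \textit{column} $j$. The neighbors of $(x,i,j)$ are the vertices
\begin{equation}\label{eq:edges}
    (x,a,b) \quad \text{and} \quad (x \pm \alpha,b,a), \qquad \text{where } a \neq i \text{ and } b \neq j.
\end{equation}
This relation is symmetric, irreflexive and closed, and gives each vertex $3(k-1)^2$ neighbors.

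Each grid is connected: as $k \geq 3$, any two of its vertices have a common neighbor, found in a row and a column containing neither. So each component of $G_k$ is a bi-infinite chain of finite connected grids, two of which are joined exactly when they are consecutive. Deleting one grid leaves two infinite components. Deleting any finite set leaves at most two, since two connected tails of the chain contain all but finitely many vertices. Thus every component has two ends.

Both of our colorings are built from one kind of set. Given $i \in [k]$ and disjoint $L$-independent sets $U,V \subset \T$, let $I_i(U,V)$ consist of row $i$ over each point of $U$, column $i$ over each point of $V$, and the single vertex $(x,i,i)$ over each other point $x$.

\begin{lemma}\label{lem:independent}
$I_i(U,V)$ is independent in $G_k$.
\end{lemma}

\begin{proof}
Within one grid the set lies in a row or a column, and these contain no edges. Now take two $L$-adjacent points. At most one is in $U$, at most one is in $V$, and neither is in both, so we can name them $x \notin V$ and $y \notin U$. Then the set lies in row $i$ over $x$ and in column $i$ over $y$. By (\ref{eq:edges}), no edge joins that row to that column.
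\end{proof}

\begin{prop}\label{prop:upper}
$\chi(G_k) = k$ and $\chi_B(G_k) \leq 2k-1$.
\end{prop}

\begin{proof}
The diagonal of a grid is a clique of size $k$. If $U$ and $V$ are the classes of a $2$-coloring of $L$, the $k$ independent sets $I_i(U,V)$ partition the vertices. So $\chi(G_k) = k$.

For the second claim, consider the following $1 + 2(k-1)$ independent Borel sets:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccc}
 & over $X_0$ & over $X_1$ & over $X_2$ \\ \hline
$I_0(X_0,X_1)$ & row $0$ & column $0$ & $(0,0)$ \\
$I_i(X_0,X_2)$, \ $0<i<k$ & row $i$ & $(i,i)$ & column $i$ \\
$I_i(X_2,X_1)$, \ $0<i<k$ & $(i,i)$ & column $i$ & row $i$
\end{tabular}
\end{center}
Over $X_0$ they cover all the rows, and over $X_1$ all the columns. Over $X_2$ they cover the nonzero rows, the nonzero columns, and the one remaining position $(0,0)$. Coloring each vertex by the first set that contains it gives a Borel $(2k-1)$-coloring.
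\end{proof}

We turn to the lower bound.

\begin{lemma}\label{lem:lower}
Fix a $(2k-2)$-coloring of $G_k$. Let $A$ be the set of $x \in \T$ such that every row over $x$ has a repeated color, and define $B$ in the same way using columns. Then $A \cup B = \T$, and both sets are $L$-independent.
\end{lemma}

\begin{proof}
Suppose $x \notin A \cup B$, and take a row and a column over $x$, neither with a repeated color. Apart from their common vertex, each vertex of the row is adjacent to each vertex of the column. So their $2k-1$ vertices all have different colors, which is impossible.

Next, suppose a color occurs at two vertices of row $i$ over $x$. Given $a \neq i$ and any $b$, one of the two lies outside column $b$, and so is adjacent to $(x,a,b)$ and $(x \pm \alpha,b,a)$. Hence this color is confined to row $i$ over $x$ and to column $i$ over $x \pm \alpha$. In particular, it is repeated in no other row of these three grids. If two adjacent points were in $A$, the $2k$ rows over them would therefore need $2k$ colors. So $A$ is independent. The same holds for $B$, since $(x,i,j) \mapsto (x,j,i)$ is an automorphism of $G_k$.
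\end{proof}

The next proposition, together with Proposition \ref{prop:upper} and $\chi_{BM} \leq \chi_B$, completes the proof of Theorem \ref{th:main}:

\begin{prop}\label{prop:lower}
$\chi_{BM}(G_k) \geq 2k-1$.
\end{prop}

\begin{proof}
Suppose $c$ is a Baire measurable $(2k-2)$-coloring. Each $\T \times \{(i,j)\}$ is an open copy of $\T$, so the $k^2$ maps $x \mapsto c(x,i,j)$ are Baire measurable. The sets $A$ and $B$ of Lemma \ref{lem:lower} are finite Boolean combinations of level sets of these maps, so they have the Baire property. This contradicts Lemma \ref{lem:rotation}.
\end{proof}


\section{Measure Chromatic Numbers}\label{sec:measure}

The same graph gives the measure theoretic form of Theorem \ref{th:main}, which is also due to Weilacher \cite{W}.

For a Borel probability measure $\mu$ on the vertices of a Borel graph $G$, write $\chi_\mu(G)$ for the least number of colors in a coloring with $\mu$-measurable classes. The supremum over all $\mu$ is the \textit{measure chromatic number} $\chi_M(G)$. Call $G$ \textit{hyperfinite} when its connectedness relation is the union of an increasing sequence of Borel equivalence relations with finite classes. For hyperfinite graphs, Theorem \ref{th:cm} holds with $\chi_M$ in place of $\chi_{BM}$ (\cite{CM}, Theorem A). This bound is attained too:

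\begin{prop}\label{prop:measure}
$G_k$ is hyperfinite and $\chi_M(G_k) = 2k-1$.
\end{prop}

\begin{proof}
Order $[k]^2$ linearly. Send each vertex to the next one in its grid, and the last vertex over $x$ to the first vertex over $x + \alpha$. The orbits of this Borel bijection are the components of $G_k$, and the orbit relation of any Borel bijection is hyperfinite (\cite{DJK}, Theorem 5.1).

Proposition \ref{prop:upper} gives $\chi_M(G_k) \leq 2k-1$. Let $\mu$ be the product of Lebesgue measure on $\T$ with the uniform measure on $[k]^2$. For a $\mu$-measurable $(2k-2)$-coloring, the sets of Lemma \ref{lem:lower} would be Lebesgue measurable, and one of them, say $A$, would have positive measure. By Steinhaus's theorem (\cite{O}, Theorem 4.8), a set of positive measure meets all its translates by elements close enough to $0$. So $A$ would meet $A + n\alpha$ for some odd $n > 0$. The first paragraph of the proof of Lemma \ref{lem:rotation}, which does not use the Baire property, rules this out.
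\end{proof}


\end{document}
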